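\documentclass[twocolumn,aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Growth of the chaos exponent with dimension in Gaussian spin glasses with partial thermal boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of a spin glass reorganizes repeatedly as its bonds are tuned, and the number of such events grows as $L^{\zeta}$. Simulations give $\zeta\approx1.2$ in four dimensions and suggest that $\zeta$ increases with the dimension $d$. The best published rigorous bound that we know of is $\zeta\ge1/2$, whatever the dimension. We study the Gaussian Edwards-Anderson model with thermal boundary conditions in any subset of the directions, and count the sign changes of ground-state spin products. With no scaling assumption, we prove $\zeta\ge d(d-1)/(12d-6)$, which grows linearly with $d$ and exceeds $1/2$ for $d\ge7$. We also prove $\zeta\ge d_s/6$, where $d_s$ is the area exponent of the walls created in these events. This is a new constraint in four dimensions, where it exceeds $1/2$ if the walls are fractal. Finally, we show that stiffness forces complete bond chaos at any temperature.
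\end{abstract}

\maketitle

\section{Introduction}

A small change in the bonds or the temperature of a spin glass reorders its spins at large distances. The droplet picture describes this chaos by the exponent $\zeta=d_s/2-\theta$, where $\theta$ is the stiffness exponent and $d_s$ is the dimension of domain walls \cite{FH,BM}. The relation has been tested with domain-wall free energies \cite{Sasaki} and with crossings of boundary condition weights \cite{WMK}.

Wang, Wallin and Lidmar \cite{WWL} carried the crossing method to four dimensions by making three of the four directions thermal. For $L\le7$ they found compatible exponents for temperature and bond chaos, with $\theta=0.69(6)$ and, for bond chaos, $d_s/2=1.84(4)$ and $\zeta=1.20(6)$. They also predicted $\zeta=1.56(5)$ and $1.89(10)$ in five and six dimensions.

Much less has been proved. The Fisher-Huse inequality $\theta\le(d-1)/2$ \cite{FH} yields only $\zeta\ge0$. Chatterjee \cite{Cha} showed that a bond perturbation of amplitude $c\gg L^{-1/2}$ destroys the ground-state overlap, and remarked that this threshold may not be optimal. Chen, Kim and Sen \cite{CKS} extended the result to all temperatures and to general symmetric disorder. These theorems give $\zeta\ge1/2$. They use the fact that gauge symmetry ties two spins together by a path of couplings. Only the length of that path enters, so the bound does not see the dimension.

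Our work starts from the following question: does chaos necessarily become stronger in higher dimensions? We show that it does. The product of two spins is tied to a path, but products at three sites must also agree with each other, so the paths must branch. Branching requires couplings with a sizable influence on the whole spin pattern. A wall of large area, on the other hand, shares the influence among many couplings. The two demands are compatible only if reorganizations are frequent.

The results concern bond chaos, and they count all reorganizations of the spins, whether or not the boundary condition changes. We do not prove that temperature chaos has the same exponent.

Section~\ref{mm} defines the model and the exponents. Section~\ref{results} contains the theorems and their proofs, and Sec.~\ref{cc} lists what remains open.

\section{Models and setup}
\label{mm}

\subsection{Models, methods and observables}

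Take the $d$-dimensional torus, $d\ge2$, with side $L$, $N=L^d$ sites and $dN$ edges. The couplings $J_e$ are independent standard Gaussians with joint law $\gamma$. Throughout, $L$ is large and $C$ denotes positive constants that depend only on $d$.

Thermal boundary conditions are applied in $k$ directions, $0\le k\le d$. A state consists of spins $\sigma_x=\pm1$ and signs $b\in\{\pm1\}^k$. For $e=\{x,y\}$ put $s_e=b_e\sigma_x\sigma_y$, where $b_e=b_\mu$ if $e$ crosses the seam in direction $\mu\le k$, and $b_e=1$ otherwise. The Hamiltonian is
\begin{equation}
H=-\sum_eJ_es_e .
\end{equation}
The vector $s$ determines the state up to a global spin flip. Periodic boundaries correspond to $k=0$, and Ref.~\cite{WWL} has $d=4$, $k=3$. We use the perturbation of that work,
\begin{equation}
J(\varphi)=J\cos\varphi+J'\sin\varphi,\qquad c=\tan\varphi,
\end{equation}
where $J'$ is an independent copy of $J$.

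A spin pattern is described by the projector $X=\sigma\sigma^{\mathsf T}/N$. For matrices we write $Y\cdot Z=\sum_{xy}Y_{xy}Z_{xy}$ and $\|Y\|^2=Y\cdot Y$. Two states with spin overlap $q$ are at distance
\begin{equation}
\rho=(1-q^2)/2=\|\Delta X\|^2/4 .
\end{equation}
This is the fraction of ordered pairs $(x,y)$ on which their products $\sigma_x\sigma_y$ differ, so it obeys the triangle inequality.

The \emph{wall} between two states is the set of edges on which $s_e$ differs. Let $a$ be its number of edges, and let $\ell$ be one plus the diameter of its set of endpoints. Distances are measured in the maximum norm on the torus. We have
\begin{equation}
\rho\le C\,a^{d/(d-1)}/N .
\label{iso}
\end{equation}
If the two states have the same $b$, this is the edge-isoperimetric inequality on the torus \cite{BL}. If some $b_\mu$ differs, each of the $L^{d-1}$ straight loops in direction $\mu$ meets the wall, so $a\ge L^{d-1}$.

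At $T=0$ the ground state jumps at isolated values of $\varphi$, which we call \emph{events}. Each event has its own $\rho$, $a$ and $\ell$. Summing over the events in a unit interval of $\varphi$, we define
\begin{equation}
K=\E\sum\rho,\qquad
\chi=\E\sum\rho\Big(\frac{\ell}{L}\Big)^{d/2}\frac1{\sqrt a}.
\end{equation}
Thus $K$ is the mean number of sign changes of $\sigma_x\sigma_y$ for a random pair of sites. It plays the role of the crossing number $N_C$ of Ref.~\cite{WWL}.

\subsection{Scaling analysis}
\label{sa}

Ground states partition coupling space into polyhedral cells. Let $\Sigma$ be the union of their facets, and let $\gamma_\Sigma$ be surface measure on $\Sigma$ weighted by the Gaussian density. A facet has unit normal $n=\Delta s/(2\sqrt a)$, so $|n_e|=a^{-1/2}$ on the wall and $n_e=0$ elsewhere.

The function $n\cdot J(\varphi)$ vanishes twice per period. At these zeros $J(\varphi)$ is standard Gaussian in the hyperplane. Hence, for any quantity $g$ attached to events,
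\begin{equation}
\E\sum g=\sqrt{2/\pi}\int_\Sigma g\,d\gamma_\Sigma .
\label{rice}
\end{equation}

Put $W=(K/\chi)^2$. We name the exponents by
\begin{equation}
K\sim L^{\zeta},\qquad \chi\sim L^{-\theta},\qquad W\sim L^{d_s},
\label{exps}
\end{equation}
so that $\zeta=d_s/2-\theta$ holds identically. These names agree with droplet scaling. An energy gap moves at a speed of order $\sqrt a$, so the factor $a^{-1/2}$ converts a rate of events into a density of zero-energy excitations. The other factors in $\chi$ select droplets of the size of the system, and $W$ is their effective wall area. The theorems are stated for $K$, $\chi$ and $W$, and do not assume that the exponents exist.

We need one smoothing operator. For a function $Y$ of the couplings, put $PY(J)=\E[Y(J(\varphi))\,|\,J]$ and $\mathcal D(Y)=\E\sum_e\|\partial_eY\|^2$. The operator $P$ multiplies Hermite components of degree $j$ by $\cos^j\varphi\le\exp(-j\varphi^2/2)$. Therefore
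\begin{equation}
\mathcal D(PY)\le\frac1{2\varphi^2}\qquad\text{if }\|Y\|\le1,\ 0<\varphi\le1 .
\label{dir}
\end{equation}

A matrix $Y(J)$ is \emph{gauge covariant} if, for any signs $\tau_x$, the change $J_{xy}\to\tau_x\tau_yJ_{xy}$ multiplies each $Y_{xy}$ by $\tau_x\tau_y$. The ground-state projector $X(J)$ has this property, and $P$ preserves it.

\section{Results}
\label{results}

\subsection{Scaling properties of chaos}

\begin{theorem}
\label{main}
At $T=0$, for every $d\ge2$ and $0\le k\le d$,
\begin{align}
\text{\rm(a)}\quad&K\ge\frac1C\Big(\frac{L^d}{\log L}\Big)^{(d-1)/(12d-6)},\\
\text{\rm(b)}\quad&K\ge\frac1C\Big(\frac{W}{\log L}\Big)^{1/6}.
\end{align}
\end{theorem}

In terms of the exponents~\eqref{exps}, the theorem says
\begin{equation}
\zeta\ge\frac{d(d-1)}{12d-6},\qquad \zeta\ge\frac{d_s}{6}.
\end{equation}
The second inequality is equivalent to $\zeta\ge\theta/2$.

Table~\ref{table} compares these bounds with the literature. The theorem of Ref.~\cite{Cha} implies $K\ge\sqrt L/C$. Part (a) improves this power for all $d\ge7$, and shows that $\zeta$ is unbounded as $d$ grows. Linear growth is the expected behavior, since space-filling walls \cite{WMoK} and $\theta\approx d/6$ \cite{Boe} would give $\zeta\approx d/3$.

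Part (b) exceeds $1/2$ whenever $d_s>3$. For walls with $d_s\ge d-1$, as assumed in the droplet picture, it gives $\zeta\ge(d-1)/6$. In four dimensions it gives $\zeta\ge0.61$ if $d_s$ has the value measured in Ref.~\cite{WWL}.

\begin{table}[t]
\caption{Lower bounds on the bond chaos exponent. The value $(d-1)/6$ follows from Theorem~\ref{main}(b) if $d_s\ge d-1$. It also holds with no assumption on the walls once a vanishing long-range term is added (Corollary~\ref{probe}). The last column is measured for $d=4$ and predicted for $d=5,6$.}
\label{table}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}}ccccc}
\hline\hline
$d$&Refs.~\cite{Cha,CKS}&Theorem~\ref{main}(a)&$(d-1)/6$&Ref.~\cite{WWL}\\
\hline
4&0.5&0.29&0.50&1.20(6)\\
5&0.5&0.37&0.67&1.56(5)\\
6&0.5&0.45&0.83&1.89(10)\\
7&0.5&0.54&1.00&--\\
8&0.5&0.62&1.17&--\\
13&0.5&1.04&2.00&--\\
\hline\hline
\end{tabular*}
\end{table}

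The proof has three steps. Gauge symmetry first shows that a noise-stable spin pattern cannot be insensitive to every single coupling. By duality, the pattern can then be changed by moving the couplings a short $\ell^1$ distance. Such moves must cross $\Sigma$, which forces $\Sigma$ to be large.

\subsection{An obstruction from gauge symmetry}

\begin{lemma}
\label{gauge}
Let $A(J)$ and $B(J)$ be real symmetric $N\times N$ matrices. Suppose that $A$ is smooth and gauge covariant, with $\|A\|\le1$ and $|A_{yy}|\le1/N$. Suppose that $B$ is bounded, that $|B_{zz}|\le1/N$, and that changing one coupling by $t$ changes $B$ by at most $\delta|t|$ in operator norm. Then
\begin{equation}
\E\tr(ABA)\le14d\,\delta\,\mathcal D(A)+\frac{1+2d\delta}{N}.
\end{equation}
\end{lemma}

The parity observation that opens the proof is Chatterjee's \cite{Cha}. The telescoping resembles the hybrid argument of Ref.~\cite{BBBV}. Decision trees are a familiar tool for noise sensitivity \cite{SS}, but here the tree reads the Fourier index rather than the couplings.

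\begin{proof}
Fix a site $y$ and let $g$ be column $y$ of $A$. Condition on all $|J_e|$, write $\E'$ for the average over their signs, and expand over edge sets $F$:
\[
g=\sum_F\hat g(F)\prod_{e\in F}\operatorname{sgn}J_e .
\]
By covariance, $\hat g_z(F)=0$ unless the sites of odd degree in $F$ are exactly $y$ and $z$, or there are none and $z=y$. Every component of $F$ has an even number of odd sites. So the component of $y$ determines the only $z$ for which $\hat g_z(F)$ can be nonzero.

Explore this component as follows. Start from the cluster $\{y\}$. Ask whether the first unqueried edge touching the cluster lies in $F$, and add its endpoints if it does. Stop when no such edge remains. This defines a binary decision tree. Let $Q(F)$ be the set of queried edges. For a node $u$, let $g^u$ be the part of the expansion consistent with the answers leading to $u$.

If $u$ queries $e$, then $g^u=g^{u0}+g^{u1}$, where the two terms are even and odd in $J_e$. Let $D_eB$ be the part of $B$ that is odd in $J_e$. Its operator norm is at most $\delta|J_e|$. Only this part couples the two terms, so
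\begin{align*}
&\E'[g^u\cdot Bg^u]-\sum_{i=0,1}\E'[g^{ui}\cdot Bg^{ui}]\\
&\qquad=2\E'[g^{u0}\cdot(D_eB)g^{u1}]\le\delta|J_e|\,\E'|g^u|^2 .
\end{align*}
At a leaf, $g^u$ has at most one nonzero coordinate, so $\E'[g^u\cdot Bg^u]\le\E'|g^u|^2/N$. Summing over the tree gives
\begin{equation}
\E'[g\cdot Bg]\le\frac{\E'|g|^2}{N}+\delta\sum_F|\hat g(F)|^2\sum_{e\in Q(F)}|J_e| .
\label{tree}
\end{equation}

If $F$ does not touch $y$, then $z=y$ and only the $2d$ edges at $y$ are queried. Such sets contribute at most $2d\delta/N^2$ to the mean of the last term.

Otherwise every queried edge $e$ shares a site with some $e'\in F$, which we write as $e\sim e'$. Each edge has $4d-1$ such partners, itself included. Since $\sum_{F\ni e'}|\hat g(F)|^2=\E'|D_{e'}g|^2$, the remaining contribution has mean at most
\[
\delta\sum_{e\sim e'}\E\big[|J_e|\,|D_{e'}g|^2\big].
\]
For any function $\psi$, Gaussian integration by parts gives $\E J_e^2\psi^2=\E\psi^2+2\E J_e\psi\,\partial_e\psi$. Hence $\E J_e^2\psi^2\le2\E\psi^2+4\E(\partial_e\psi)^2$, and
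\[
\E|J_e|\psi^2\le\tfrac32\E\psi^2+2\E(\partial_e\psi)^2 .
\]
Apply this to the coordinates of $D_{e'}g$. The Gaussian Poincar\'e inequality in $J_{e'}$ gives $\E|D_{e'}g|^2\le\E|\partial_{e'}g|^2$, and taking an odd part does not increase $\E|\partial_eg|^2$. The contribution is therefore at most $\frac72(4d-1)\delta\,\mathcal D(g)$. Averaging Eq.~\eqref{tree} and summing over $y$ completes the proof.
\end{proof}

\subsection{Short moves that change the ground state}

We use the following result on optimal transport. Let $|\cdot|$ be a smooth, strongly convex norm on coupling space. Let $\mu_0,\mu_1\le R\gamma$ be compactly supported measures of equal mass. Then some coupling $\pi$ of $\mu_0$ and $\mu_1$ minimizes $\int|J^1-J^0|^2d\pi$ and satisfies
\begin{equation}
\text{the image of $\pi$ under $J^t$ is at most $R\gamma$}
\label{dens}
\end{equation}
for all $t\in[0,1]$, where $J^t=(1-t)J^0+tJ^1$. Indeed, such a normed space with a Gaussian measure satisfies the curvature-dimension condition $CD(0,\infty)$ \cite{Ohta}, and its geodesics are straight lines. Equation~\eqref{dens} is then Theorem~1.3 of Ref.~\cite{Rajala}. That work also uses the density bound to control a function by its gradient, as we do below.

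The triangle inequality shows that the ground states of $J$ and $J(\varphi)$ have $\E\rho\le K\varphi$. At $\varphi=\pi/2$ they are independent, and gauge symmetry gives $\E\rho=(1-1/N)/2$. Hence $K\ge1/(2\pi)$. From here to the end of Sec.~\ref{count}, fix
\begin{equation}
\epsilon=10^{-4},\quad\varphi=\frac{\epsilon}{K},\quad\delta=\frac{\epsilon^2}{200\,dK^2},\quad A=PX .
\end{equation}
By Jensen's inequality and Eq.~\eqref{dir},
\begin{equation}
\E\|A-X\|^2\le4\epsilon,\qquad\mathcal D(A)\le\frac{K^2}{2\epsilon^2}.
\label{stable}
\end{equation}

We examine $A$ through a \emph{random test}. This is a random matrix $G$ with finitely many values and zero diagonal, together with weights $\lambda_e(G)>0$. Writing $f_G(J)=G\cdot A(J)$, we require, for all matrices $Y$ and edges $e$,
\[
\E_G(G\cdot Y)^2\le\|Y\|^2,\quad\E_G\lambda_e^2\le\delta^2,\quad\E_G\E|f_G|\ge\tfrac12 .
\]
Put $\|v\|_G=\sum_e\lambda_e(G)|v_e|$.

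\begin{lemma}
\label{move}
For any random test there are measures $\pi_G$ on pairs $(J^0,J^1)$, of mean total mass at most $1$, that satisfy Eq.~\eqref{dens} with $R=16$. They are supported on $\|J^1-J^0\|_G\le8$, and
\begin{equation}
\E_G\int|f_G(J^1)-f_G(J^0)|\,d\pi_G\ge\frac1{400}.
\label{gain}
\end{equation}
\end{lemma}

\begin{proof}
For each $G$, let $h_G$ be any function with $|h_G|\le1$ that is $1$-Lipschitz for $\|\cdot\|_G$. Let $B$ be the symmetric part of $\E_G[Gh_G]$, which has zero diagonal. Pairing $B$ with a unit matrix and using the Cauchy-Schwarz inequality shows that $\|B\|\le1$. In the same way, changing one coupling by $t$ changes $B$ by at most $\delta|t|$ in norm.

Since $X^2=X$, we have $\|A-A^2\|\le3\|A-X\|$. Lemma~\ref{gauge} and Eq.~\eqref{stable} now give
\begin{align*}
\E_G\E[f_Gh_G]&=\E\tr(BA)\le6\sqrt\epsilon+\E\tr(ABA)\\
&\le0.06+0.035+\frac{1+2d\delta}{N}\le\frac18 .
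\end{align*}

Gauge symmetry gives $\E f_G=0$. Thus the measures $f_G^+\gamma$ and $f_G^-\gamma$ have equal mass, whose mean over $G$ lies in $[1/4,1/2]$. By Kantorovich-Rubinstein duality \cite{Villani}, they can be coupled so that the cost $\min(2,\|J^1-J^0\|_G)$ integrates to at most $1/8$, on average over $G$.

Discard three classes of pairs: those at distance greater than $2$, those with $|f_G|<1/16$ at an end, and those with $|f_G|>16$ at an end. Each class has mean mass at most $1/16$. For the third this follows from $\E_G\E f_G^2\le1$. After restricting to a large ball, a mean mass of at least $1/32$ remains. The remaining marginals are at most $16\gamma$, and are supported on $\{f_G\ge1/16\}$ and $\{f_G\le-1/16\}$.

Choose a smooth, strongly convex norm with $\|\cdot\|_G\le|\cdot|\le2\|\cdot\|_G$, and recouple these marginals as in Eq.~\eqref{dens}. The mean square displacement per unit mass is at most $16$. So at least three quarters of the mass moves a distance of at most $8$. Let $\pi_G$ be this part. On it $f_G$ drops by at least $1/8$, and $\frac18\cdot\frac34\cdot\frac1{32}>\frac1{400}$.
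\end{proof}

\subsection{Counting the events}
\label{count}

Let $\nu_J$ be surface measure on $\Sigma$ weighted by the conditional density of $J(\varphi)$ given $J$. Then $\int\nu_J\,\gamma(dJ)=\gamma_\Sigma$. The ground-state quantities $X$ and $s$ are constant on cells, so for any direction $v$,
\begin{align}
\partial_vA&=\cos\varphi\int\Delta X\,(v\cdot n)\,d\nu_J,\label{dA}\\
\partial_v(v\cdot Ps)&=\cos\varphi\int2\sqrt a\,(v\cdot n)^2\,d\nu_J.\label{ds}
\end{align}
Below, $v=J^1-J^0$. We bound the left side of Eq.~\eqref{gain} from above for two different tests.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Give $G$ independent uniform $\pm1$ entries off the diagonal, and put $\lambda_e=\delta$. By Eq.~\eqref{stable}, the off-diagonal part of $A$ has mean norm at least $0.98-N^{-1/2}$. Khintchine's inequality, with constant $1/\sqrt3$, shows that this is a random test. On the support of $\pi_G$,
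\[
\|v\|_1\le8/\delta\le CK^2 .
\]
Integrate Eq.~\eqref{dA} along the segment from $J^0$ to $J^1$, and split the facets according to whether $a\le a_0$ or $a>a_0$. We choose $a_0$ at the end.

\emph{Small walls.} These have $\rho\le\rho_0=Ca_0^{d/(d-1)}/N$ by Eq.~\eqref{iso}. Their contribution to $\partial_eA$ is
\[
U_e(J)=\cos\varphi\int_{a\le a_0}\Delta X\,n_e\,d\nu_J .
\]
When only $J_e$ varies, the ground state changes at most once, from the best state with $s_e=-1$ to the best state with $s_e=1$. So $\int|n_e|\,d\nu_J$ is at most the maximum of the conditional density of $J_e(\varphi)$, which is $1/(\sqrt{2\pi}\sin\varphi)$. Consequently $\|U_e(J)\|\le CK\sqrt{\rho_0}$ for all $e$ and $J$.

For fixed $J$, the $dN$ variables $G\cdot U_e(J)$ are sub-Gaussian, so
\[
\E_G\max_e|G\cdot U_e(J)|\le CK\sqrt{\rho_0\log L}.
\]
By Eq.~\eqref{dens}, small walls contribute at most
\begin{align*}
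&CK^2\,\E_G\int\max_e|G\cdot U_e|\,d\gamma\le CK^3\sqrt{\rho_0\log L}
\end{align*}
to the left side of Eq.~\eqref{gain}.

\emph{Large walls.} Integrating Eq.~\eqref{ds} along a segment and using $|Ps_e|\le1$ gives
\[
\cos\varphi\int_0^1\!dt\int\sqrt a\,(v\cdot n)^2\,d\nu_{J^t}\le\|v\|_1 .
\]
By the Cauchy-Schwarz inequality, the change of $f_G$ due to large walls is at most
\[
\Big[\frac{\|v\|_1}{\sqrt{a_0}}\int_0^1\!dt\int(G\cdot\Delta X)^2\,d\nu_{J^t}\Big]^{1/2}.
\]
Integrate over $\pi_G$, average over $G$, and apply the Cauchy-Schwarz inequality again. Equation~\eqref{dens} replaces $\nu_{J^t}$ by $16\gamma_\Sigma$. Also $\E_G(G\cdot\Delta X)^2\le4\rho$, and $\int\rho\,d\gamma_\Sigma=\sqrt{\pi/2}\,K$ by Eq.~\eqref{rice}. Large walls thus contribute at most $C(K^3/\sqrt{a_0})^{1/2}$.

Together with Eq.~\eqref{gain}, the two bounds give
\[
\frac1{400}\le CK^3\sqrt{\rho_0\log L}+C\Big(\frac{K^3}{\sqrt{a_0}}\Big)^{1/2}.
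\]
Take $a_0$ to be a large constant times $K^6$, so that the last term is at most $1/800$. Then
\[
K^{6}\,K^{6d/(d-1)}\ge\frac{N}{C\log L},
\]
which is part (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Choose sites $x,z$ independently and uniformly. Let $G$ have the single nonzero entry $G_{xz}=N$ if $x\ne z$, and let $G=0$ if $x=z$. Put
\[
\lambda_e=\frac{\delta\,[w(e,x)+w(e,z)]}{C_1\sqrt{\log L}},\quad
w(e,x)=\Big[\frac{L}{1+\operatorname{dist}(e,x)}\Big]^{d/2},
\]
with any fixed choice of $x=z$ used for the weights when $G=0$. The average of $w(e,x)^2$ over $x$ is at most $C\log L$. So $\E_G\lambda_e^2\le\delta^2$ for a suitable constant $C_1$. Moreover $|f_G|\le1$, whence
\[
\E_G\E|f_G|\ge\E_G\E f_G^2=\E\|A\|^2-1/N\ge1/2 .
\]
This is therefore a random test.

If an event changes $\sigma_x\sigma_z$, then every edge of its wall is within distance $2\ell$ of $x$ or $z$. This is trivial for $\ell\ge L/4$. For smaller $\ell$, the endpoints of the wall lie in a cube of side less than $2\ell$. In each direction some straight loop avoids the cube, so $b$ does not change. The complement of the cube is connected, so its spins either all flip or all stay. Hence $x$ or $z$ lies in the cube, as claimed.

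For such an event,
\[
|v\cdot n|\le\|v\|_G\max_e\frac{|n_e|}{\lambda_e}
\le\|v\|_G\,\frac{C\sqrt{\log L}}{\delta\sqrt a}\Big(\frac\ell L\Big)^{d/2}.
\]
Insert this into Eq.~\eqref{dA}, integrate along the segments of $\pi_G$, and use Eq.~\eqref{dens}. An event changes $\sigma_x\sigma_z$ for a fraction $\rho$ of the pairs. Equations~\eqref{gain} and~\eqref{rice} then yield
\[
\frac1{400}\le\frac{C\sqrt{\log L}}{\delta}\,\chi\le CK^2\chi\sqrt{\log L}.
\]
Substituting $\chi=K/\sqrt W$ gives part (b).
\end{proof}

\subsection{Does stiffness imply chaos?}

Theorem~\ref{main} counts events at zero temperature. We now obtain a counterpart of $\zeta\ge\theta/2$ that holds at all temperatures and concerns the complete loss of overlap.

To measure stiffness we add a weak long-range term, as in the theory of stochastic stability \cite{AC}:
\begin{equation}
H_M=H-M\,\xi\cdot X(\sigma).
\end{equation}
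Here $\xi$ is an $N\times N$ matrix of independent standard Gaussians. This \emph{probe} shifts the energy of each given state by an amount of order $M$.

\begin{theorem}
\label{temp}
Let $T\ge0$, $M\ge1$ and $0<\varphi\le1$. Draw one replica from the Gibbs measure with couplings $J(\varphi)$ and a probe of strength $M$. Draw another with couplings $J$ and an independent probe of any strength, possibly zero. Their overlap satisfies
\begin{equation}
\E\langle q^2\rangle\le C\Big(\frac1{\varphi\sqrt M}+\frac1{\sqrt N}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The constant will not depend on $T$, so it suffices to take $T>0$. Let $B(J)$ and $Y(J)$ be the Gibbs averages of $X$ for the first and second replica, averaged over their probes and viewed as functions of their couplings. Both are gauge covariant and positive semidefinite, with diagonal entries $1/N$.

Equality of the mixed derivatives of the free energy, followed by Gaussian integration by parts, gives
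\[
\partial_eB_{xy}=\frac1M\E_\xi\frac{\partial\langle s_e\rangle}{\partial\xi_{xy}}
=\frac1M\E_\xi\big[\xi_{xy}\langle s_e\rangle\big].
\]
The $\xi_{xy}$ are orthonormal and $|\langle s_e\rangle|\le1$. Bessel's inequality gives $\|\partial_eB\|\le1/M$.

With $A=PY$ we have $\E\langle q^2\rangle=\E\tr(AB)$. Since $\tr B=1$, the Cauchy-Schwarz inequality gives $\tr(AB)\le[\tr(ABA)]^{1/2}$. Now apply Lemma~\ref{gauge} with $\delta=1/M$, and use Eq.~\eqref{dir}.
\end{proof}

\begin{corollary}
Suppose that a probe of strength $M_L\ge1$ leaves the state unchanged, in the sense that $\E\|\langle X\rangle_{M_L}-\langle X\rangle_0\|\to0$. Then, with no probe present, the systems with couplings $J$ and $J(\varphi_L)$ have $\E\langle q^2\rangle\to0$ whenever $\varphi_L\le1$ and $\varphi_L^2M_L\to\infty$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{temp} with no probe on the second replica. Because $J(\varphi_L)$ has the law of $J$, removing the probe from the first changes $\E\langle q^2\rangle$ by at most $\E\|\langle X\rangle_{M_L}-\langle X\rangle_0\|$.
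\end{proof}

In the droplet picture the hypothesis is expected for $M_L\ll L^\theta$. Chaos is then complete for $c\gg L^{-\theta/2}$.

A probe also removes the need to know the shape of the walls. Let $K(M)$ be defined like $K$, for the ground state of $H_M$, with $\xi$ held fixed along the bond path.

\begin{corollary}
\label{probe}
For $M=L^{(d-1)/3}$, we have $K(M)\ge L^{(d-1)/6}/C$. This probe changes the mean ground-state energy per spin by $O(L^{-(d+2)/6})$.
\end{corollary}

\begin{proof}
A facet in the space of $(J,\xi)$ has a normal proportional to $(\Delta s,M\Delta X)$. The argument for Eq.~\eqref{rice} shows that its crossing rates under rotation of $\xi$ and of $J$ are in the ratio
\[
\frac{M\|\Delta X\|}{|\Delta s|}=M\sqrt{\frac\rho a}\le CML^{-(d-1)/2}.
\]
The last step follows from Eq.~\eqref{iso} and $\rho\le\rho^{(d-1)/d}$.

Rotating $\xi$ through $\pi/2$ produces an independent probe $\xi'$. So the ground states of $(J,\xi)$ and $(J(\varphi),\xi')$ satisfy
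\[
\E\rho\le K(M)\big[\varphi+CML^{-(d-1)/2}\big].
\]
If $\varphi$ is a large constant times $M^{-1/2}$, Theorem~\ref{temp} gives $\E\rho\ge1/4$. For the stated $M$, both terms in the bracket are of order $L^{-(d-1)/6}$. The energy bound follows from $\E\max_\sigma|\xi\cdot X(\sigma)|\le C\sqrt N$.
\end{proof}

\section{Conclusions \& future challenges}
\label{cc}

We have proved that the number of ground-state reorganizations of the Gaussian Edwards-Anderson model grows with an exponent that is at least linear in the dimension. This confirms, for the count $K$, the increase with $d$ anticipated in Ref.~\cite{WWL}, and it improves the exponent $1/2$ for $d\ge7$ with no assumptions. We have also added the inequality $\zeta\ge d_s/6$ to the relation $\zeta=d_s/2-\theta$, and shown that stiffness implies complete bond chaos at any temperature. The bounds hold for every number of thermal directions.

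Several questions remain open. For $d\le6$, our improvement on $1/2$ in the purely nearest-neighbor model requires $d_s>3$, which simulations support in four dimensions but which we have not proved. Theorem~\ref{main} bounds a mean number of events, and does not by itself lower the threshold of Ref.~\cite{Cha} for complete decorrelation. The agreement of the exponents~\eqref{exps} with those measured from boundary condition crossings alone is a scaling hypothesis. Simulations could test it by recording $\rho$, $a$ and $\ell$ at each event, and could thereby also compare $\zeta$ with $d_s/6$ directly.

\end{document}
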